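\documentclass[11pt]{amsart}
\usepackage{amssymb}

\renewcommand{\H}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\hi}{\widehat i}
\newcommand{\hj}{\widehat j}
\newcommand{\hk}{\widehat k}
\newcommand{\pslc}{\mathrm{PSL}(2,\C)}
\DeclareMathOperator{\crr}{cr}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mainagain}{Theorem \ref{thm:main}}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of measurable rigidity]{A short proof of measurable
rigidity for Kleinian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ and $H$ be Kleinian groups receiving Cannon-Thurston maps from a
common group, with $G$ of divergence type. Jeon and Ohshika proved that these
maps induce an embedding of a conull subset of $\Lambda_G$ into $\Lambda_H$,
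which either comes from a M\"obius transformation or is singular for the
Patterson-Sullivan measures. We give a short proof of both assertions from the
convergence property and the ergodicity of $G$ on pairs of limit points. It
needs no description of the fibres of the Cannon-Thurston maps, and it does not
appeal to the rigidity theorems of Sullivan and Tukia.
\end{abstract}
\maketitle

\section{Introduction}

Many rigidity theorems for Kleinian groups say that a boundary map which is not
too wild must be conformal. In the measurable rigidity theorem of Sullivan
\cite{Sul82}, the boundary map is a Borel conjugacy between two groups $G$ and
$H$, the first of divergence type, which matches the null sets of two conformal
measures of equal dimension. Tukia \cite{Tuk89} removed the assumption on the
dimensions. His theorem applies to equivariant measurable maps which, away from
a null set, are injective and take measurable sets to measurable sets.

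Jeon and Ohshika \cite{JO} constructed such a map from the Cannon-Thurston maps
provided by Mj \cite{MjSurf, Mj}. Most of their work goes into its injectivity.
Using Mj's description of the fibres by ending laminations and an argument of
Lecuire, they show that only countably many fibres have more than two points.
They then extend a cross ratio argument of Soma \cite{Soma} to dispose of the
fibres with two points. Their final step quotes \cite[Theorem 2B]{Tuk89} for the
equality of the dimensions.

Another route to the injectivity can be assembled from the theory of Myrberg
limit points. These points have full measure for a group of divergence type
\cite{Tuk94}. Continuous equivariant maps between minimal convergence actions
are injective on them, by a result of Gerasimov on conical limit points
\cite[Proposition 7.5.2]{Ger}; see Yang \cite{Yang} and Kim-Zimmer
\cite[\S 1.2]{KZ}. One then transfers Myrberg points between the three limit
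sets involved, and ends with Tukia's rigidity theorem. We also mention Tukia's
study of limit maps of homomorphisms \cite{Tuk95}, and the recent results on
almost everywhere injectivity for maps from a circle in \cite{FMP, Ham}.

The purpose of this note is to give a direct proof, in which laminations, conical
points and Myrberg points do not appear, and in which the rigidity is proved in
full. The result is as follows.

\begin{thm}\label{thm:main}
Let $F$ be a non-elementary Kleinian group, and let $\rho_1:F\to G$ and
$\rho_2:F\to H$ be isomorphisms onto Kleinian groups, with Cannon-Thurston maps
$\hi:\Lambda_F\to\Lambda_G$ and $\hj:\Lambda_F\to\Lambda_H$. Let $\mu_G$ and
$\mu_H$ be Patterson-Sullivan measures based at the origin. If $G$ is of
divergence type, then we have the following.
\begin{enumerate}
\item For some Borel set $Z\subset\Lambda_G$ with $\mu_G(Z)=0$, the map
$\hj\,\hi^{-1}$ is well defined on $\Lambda_G\setminus Z$ and is a homeomorphism
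of this set onto its image.
\item Either $\hj\,\hi^{-1}$ is the restriction to $\Lambda_G$ of a M\"obius
transformation, or some Borel set $A\subset\Lambda_G\setminus Z$ satisfies
$\mu_G(A)=\mu_G(\Lambda_G)$ and $\mu_H(\hj\,\hi^{-1}(A))=0$.
\end{enumerate}
\end{thm}

The main theorem of \cite{JO} is the case where $F$ is torsion-free,
geometrically finite and minimally parabolic, and $\rho_1,\rho_2$ are induced by
homeomorphisms of the quotient manifolds. Those hypotheses ensure that $\hi$ and
$\hj$ exist, and we have no other use for them.

For (1), we observe that the limits of translates of a \emph{pair} of
non-injective points are identified by the Cannon-Thurston map. This prevents the
image of the pair from having a dense orbit in $\Lambda_G\times\Lambda_G$,
whereas almost every pair has one. The observation is a variant of the known
argument that conical limit points have a single preimage
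\cite{Ger}, \cite[Theorem A]{JKLO}. Density of orbits is also the idea behind
Myrberg points, and it is used for fibre groups in \cite{Ham}. For (2), we take
the invariant function of Sullivan and Tukia, as in \cite{JO}. Since our map is
continuous, the resulting identity for cross ratios holds everywhere, and the law
of cosines can then take the place of \cite[Theorem 2B]{Tuk89}.

\section{Preliminaries}

\subsection{M\"obius transformations}
We regard $\H^3$ as the unit ball in $\R^3$, with origin $o$ and boundary
$S^2_\infty$. M\"obius transformations are allowed to reverse orientation. (This
is needed in Theorem \ref{thm:main}, as $H$ may be the mirror image of $G$.) If
$|g'(x)|$ is the conformal factor of a M\"obius transformation $g$ at
$x\in S^2_\infty$, then
\begin{equation}\label{chord}
|gx-gy|^2=|g'(x)|\,|g'(y)|\,|x-y|^2 .
\end{equation}
Hence $g$ preserves the absolute cross ratio of four distinct points,
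$$\crr(a,b,c,d)=\frac{|a-b|\,|c-d|}{|a-c|\,|b-d|}.$$
After stereographic projection to $\C\cup\{\infty\}$, the cross ratio is given by
the same formula, with the factors containing $\infty$ omitted.

\subsection{Limit sets and Cannon-Thurston maps}
A \emph{Kleinian group} $F$ is a discrete subgroup of $\pslc$, and its
\emph{limit set} $\Lambda_F$ is the set of accumulation points of $F\cdot o$. We
consider only \emph{non-elementary} groups, that is, those which are not
virtually abelian. Then $\Lambda_F$ is perfect, and it is the smallest non-empty
closed invariant subset of $S^2_\infty$. In particular $F$ has no global fixed
point. We shall use the \emph{convergence property} \cite{GM}: any sequence of
distinct elements of $F$ has a subsequence $\{\gamma_n\}$ for which there are
$r,s\in\Lambda_F$ with $\gamma_nx\to s$ for all $x\ne r$.

By a \emph{Cannon-Thurston map} for an isomorphism $\rho:F\to G$ of Kleinian
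groups, we mean a continuous map $\phi:\Lambda_F\to\Lambda_G$ with
$\phi(\gamma x)=\rho(\gamma)\phi(x)$. It is onto, because its image is closed and
invariant. By \cite{MjSurf, Mj}, such a map exists when $F$ is torsion-free,
geometrically finite and minimally parabolic, and $\rho$ is induced by a
homeomorphism $\H^3/F\to\H^3/G$.

\subsection{Conformal measures}
The \emph{critical exponent} $\delta_G$ of $G$ is the abscissa of convergence of
the series $\sum_{g\in G}e^{-t\,d(o,go)}$, and $0<\delta_G\le2$. The group is of
\emph{divergence type} if the series diverges at $t=\delta_G$. A
\emph{Patterson-Sullivan measure} based at $o$ is a finite non-zero Borel measure
$\mu_G$ on $\Lambda_G$, which satisfies
\begin{equation}\label{conformal}
\mu_G(gB)=\int_B|g'|^{\delta_G}\,d\mu_G
\end{equation}
for $g\in G$ and Borel sets $B$; see \cite{Pa, Sul79}. Its support is closed and
invariant, hence equal to $\Lambda_G$. The divergence of $G$ enters only through
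the following classical theorem; see \cite{Sul79, Sul82} and
\cite[Th\'eor\`eme 1.7, Corollaire 1.8]{Rob}.

\begin{thm}[Hopf, Tsuji, Sullivan]\label{HTS}
If $G$ is non-elementary and of divergence type, then $\mu_G$ has no atoms, and
the diagonal action of $G$ on $(\Lambda_G\times\Lambda_G,\mu_G\times\mu_G)$ is
ergodic.
\end{thm}

It follows that \emph{almost every pair has a dense orbit in
$\Lambda_G\times\Lambda_G$}. Indeed, for each non-empty $U$ in a countable base
of open sets, $G\cdot U$ is invariant and has positive measure, so it is conull.

\section{Non-injective points}

From now on we work in the setting of Theorem \ref{thm:main}, and $\phi$ stands
for either $\hi$ or $\hj$. Put
$$N(\phi)=\{x\in\Lambda_F\mid \phi(x)=\phi(x')\text{ for some }x'\ne x\}.$$
This set is $F$-invariant. It is also $\sigma$-compact, being the union of the
projections of the compact sets
$\{(x,x')\mid\phi(x)=\phi(x'),\ |x-x'|\ge1/n\}$. Its images under $\hi$ and $\hj$
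are therefore Borel sets.

\begin{prop}\label{null}
Both $\hi(N(\hi))$ and $\hi(N(\hj))$ are $\mu_G$-null.
\end{prop}

The proof rests on the next lemma.

\begin{lem}\label{collapse}
Let $x,y\in N(\phi)$. If $\gamma_nx\to p$ and $\gamma_ny\to q$ for distinct
elements $\gamma_n\in F$, then $\phi(p)=\phi(q)$.
\end{lem}
\begin{proof}
Pass to a subsequence with $r,s$ as in the convergence property. The fibre of
$\phi$ through $x$ has at least two points, so it contains some $x'\ne r$. Then
$\phi(\gamma_nx)=\phi(\gamma_nx')\to\phi(s)$, which gives $\phi(p)=\phi(s)$.
Likewise $\phi(q)=\phi(s)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{null}]
Suppose that $\hi(N(\phi))$ has positive measure. So does its square, and hence
there are $x,y\in N(\phi)$ such that $(\hi(x),\hi(y))$ has a dense orbit. Let
$a,b\in\Lambda_G$ be arbitrary. Since $\Lambda_G\times\Lambda_G$ has no isolated
points, there are distinct $\gamma_n\in F$ with $\hi(\gamma_nx)\to a$ and
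$\hi(\gamma_ny)\to b$. Passing to a subsequence along which $\gamma_nx$ and
$\gamma_ny$ converge, we find from Lemma \ref{collapse} that
\begin{equation}\label{meet}
\phi(\hi^{-1}(a))\cap\phi(\hi^{-1}(b))\ne\emptyset
\qquad\text{for all }a,b\in\Lambda_G .
\end{equation}

For $\phi=\hi$, this fails whenever $a\ne b$. Thus $\hi(N(\hi))$ is null, and in
particular there is a point $w\in\Lambda_F\setminus N(\hi)$.

For $\phi=\hj$, take $a=\hi(w)$ and $b=\hi(\gamma w)$ with $\gamma\in F$. Their
fibres are $\{w\}$ and $\{\gamma w\}$, so \eqref{meet} says that
$\hj(w)=\rho_2(\gamma)\hj(w)$. Then all of $H$ fixes $\hj(w)$, which is
impossible.
\end{proof}

\section{Measurable rigidity}

We recall what is to be proved.

\begin{mainagain}
If $G$ is of divergence type, then $(1)$ outside a Borel null set $Z$, the map
$\hj\,\hi^{-1}$ is a homeomorphism onto its image, and $(2)$ it either is the
restriction of a M\"obius transformation or takes a conull Borel set
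$A\subset\Lambda_G\setminus Z$ to a $\mu_H$-null set.
\end{mainagain}

Set
$$N=N(\hi)\cup N(\hj),\qquad W=\Lambda_F\setminus N,\qquad
Z=\hi(N),\qquad X=\Lambda_G\setminus Z .$$
By Proposition \ref{null}, $Z$ is a $G$-invariant Borel null set. Part (1) is
therefore contained in the following lemma.

\begin{lem}\label{homeo}
The map $\hk=\hj\,\hi^{-1}$ is an equivariant homeomorphism from $X$ onto the
Borel set $\Lambda_H\setminus\hj(N)$.
\end{lem}
\begin{proof}
Each point of $W$ is a whole fibre of $\phi$. Hence $\phi$ maps $W$ bijectively
onto the complement of $\phi(N)$, and $\phi(C\cap W)=\phi(C)\cap\phi(W)$ for
every $C\subset\Lambda_F$. If $C$ is closed, then $\phi(C)$ is compact. So
$\phi:W\to\phi(W)$ is a closed map, and thus a homeomorphism, for both
$\phi=\hi$ and $\phi=\hj$.
\end{proof}

For part (2) we need a fact from plane geometry. Its main point is an easy case
of the theorem that an infinite snowflake does not embed isometrically in a
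finite-dimensional normed space \cite{LRW}. We prove it directly.

\begin{lem}\label{power}
Let $Y\subset S^2_\infty$ have a non-isolated point, and let
$f:Y\to S^2_\infty$ be injective. Suppose that for some $\alpha>0$,
$$\crr(f(a),f(b),f(c),f(d))=\crr(a,b,c,d)^\alpha$$
for all distinct $a,b,c,d\in Y$. Then $\alpha=1$, and $f$ is the restriction of a
M\"obius transformation.
\end{lem}
\begin{proof}
Composing with M\"obius transformations on both sides, we may assume that
$0,1,\infty$ lie in $Y$ and are fixed by $f$, and that $0$ is not isolated in
$Y$. The quadruples $(0,z,1,\infty)$ give $|f(z)|=|z|^\alpha$, and then the
quadruples $(z,w,0,\infty)$ give
\begin{equation}\label{snow}
|f(z)-f(w)|=|z-w|^\alpha\qquad(z,w\in Y\cap\C).
\end{equation}
In particular $0$ is not isolated in $f(Y)$. Replacing $f$ by its inverse if
necessary, we may assume $\alpha\le1$.

Suppose $\alpha<1$. Choose $z_n\in Y\setminus\{0,\infty\}$ tending to $0$ such
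that the unit vectors $u_n=f(z_n)/|z_n|^\alpha$ converge to some $u$. For fixed
$w\in Y\setminus\{0,\infty\}$, the law of cosines and \eqref{snow} yield
$$2\langle u_n,f(w)\rangle
=\frac{|z_n|^{2\alpha}+|w|^{2\alpha}-|w-z_n|^{2\alpha}}{|z_n|^\alpha}
=|z_n|^\alpha+O(|z_n|^{1-\alpha})\longrightarrow0 .$$
Thus $\langle u,f(w)\rangle=0$. Taking $w=z_m$, we get $\langle u,u_m\rangle=0$
for every $m$. Hence $\langle u,u\rangle=0$, although $u$ is a unit vector.

So $\alpha=1$. By \eqref{snow}, $f$ preserves distances on $Y\cap\C$, and it
therefore extends to a Euclidean isometry of $\C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (2)]
By Lemma \ref{homeo}, the formula $\nu(B)=\mu_H(\hk(B))$ defines a finite Borel
measure on $X$. The Lebesgue decomposition gives a $\mu_G$-conull Borel set
$A\subset X$ and a Borel function $D:A\to[0,\infty)$ with $d\nu=D\,d\mu_G$ on
$A$. Replacing $A$ by $\bigcap_{g\in G}gA$, we may assume that it is
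$G$-invariant. If $\nu(A)=0$, we have the second alternative of (2). Assume then
that $\nu(A)>0$.

Let $g\in G$ and $h=\rho_2\rho_1^{-1}(g)$. For a Borel set $B\subset A$, we have
$\nu(gB)=\mu_H(h\hk(B))$. Applying \eqref{conformal} for $G$ on the left and for
$H$ on the right, we obtain
$$\int_B D(g\xi)\,|g'(\xi)|^{\delta_G}\,d\mu_G(\xi)
=\int_B D(\xi)\,|h'(\hk(\xi))|^{\delta_H}\,d\mu_G(\xi).$$
The two integrands therefore agree almost everywhere. Together with
\eqref{chord}, this shows that the function
$$\Psi(\xi,\eta)=D(\xi)D(\eta)\,
\frac{|\xi-\eta|^{2\delta_G}}{|\hk(\xi)-\hk(\eta)|^{2\delta_H}}
\qquad(\xi,\eta\in A,\ \xi\ne\eta)$$
satisfies $\Psi(g\xi,g\eta)=\Psi(\xi,\eta)$ almost everywhere. By Theorem
\ref{HTS}, $\Psi$ is equal to a constant almost everywhere on
$\Lambda_G\times\Lambda_G$. The constant is positive, since $D>0$ on a set of
positive measure. Thus
$$\Psi(\xi_1,\xi_2)\Psi(\xi_3,\xi_4)=\Psi(\xi_1,\xi_3)\Psi(\xi_2,\xi_4)>0$$
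for almost every quadruple. Cancelling the factors $D(\xi_l)$, we get
\begin{equation}\label{cross}
\crr(\hk(\xi_1),\hk(\xi_2),\hk(\xi_3),\hk(\xi_4))
=\crr(\xi_1,\xi_2,\xi_3,\xi_4)^{\delta_G/\delta_H}.
\end{equation}

Since $X$ is conull and $\mu_G$ has support $\Lambda_G$, every non-empty
relatively open subset of $X$ has positive measure. As $\hk$ is continuous, it
follows that \eqref{cross} holds for all quadruples of distinct points of $X$. As
$\mu_G$ has no atoms, it also follows that no point of $X$ is isolated. By Lemma
\ref{power}, $\delta_G=\delta_H$ and $\hk$ agrees on $X$ with a M\"obius
transformation $M$.

This means that $\hj=M\circ\hi$ on $W$. The set $W$ is non-empty and
$F$-invariant, hence dense, so $\hj=M\circ\hi$ on all of $\Lambda_F$. Therefore
$\hj\,\hi^{-1}$ is defined on the whole of $\Lambda_G$ and is the restriction of
$M$.
\end{proof}

\end{document}
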